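\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\usepackage{url}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\begin{document}
\title[Liouville inequalities for several sums]
{Two Liouville Inequalities for Several Sums of Algebraic Numbers and the Sum of Square Roots Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11J68; Secondary 11J13, 11J25, 68Q25.\\
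\textit{Keywords and phrases.} Sums of square roots, separation bounds, Liouville's inequality, multiplicity estimates}

\begin{abstract}
We study sums $\theta=\alpha_1+\cdots+\alpha_n$, where $\alpha_i$ is an integer of a number field $K_i$. The exponent in Liouville's lower bound for $|\theta|$ is the product of the degrees of the $K_i$. We prove two effective lower bounds for the largest of $s$ linearly independent sums. In the first, the exponent is $(2N)^{O(N/s)}$, where $N$ is the \emph{sum} of the degrees. The second shows that, for $n$ multiplicatively independent square roots, the exponent $2^n$ can be replaced by $(2s)^{O(n/s)}$. It follows that the singly exponential separation bound sought in the sum of square roots problem holds for any $n$ distinct squarefree radicands, once at most $\e n$ of them are deleted. It also follows that, for all $n$ outside a set of upper density at most $\e$, every sum $\pm\sqrt1\pm\sqrt2\pm\cdots\pm\sqrt n$ has absolute value at least $\exp(-n^{C(\e)})$. The earlier effective bounds are doubly exponential.
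\end{abstract}
\maketitle

\section{Introduction}

The object of this paper is to prove two lower bounds for sums of algebraic numbers taken from many different fields. The best known sums of this kind are
\begin{equation}\label{sum}
\theta=c_1\sqrt{a_1}+c_2\sqrt{a_2}+\cdots+c_n\sqrt{a_n},
\end{equation}
where $a_1,\dots,a_n\leq A$ are distinct squarefree positive integers, and $c_1,\dots,c_n$ are integers, not all $0$, with $|c_i|\leq H$. By a theorem of A.~S.~Besicovitch \cite{bes}, $\theta\neq0$. The \emph{sum of square roots problem} asks whether
\begin{equation}\label{conj}
|\theta|\geq\exp\left(-\{n\log(2AH)\}^{O(1)}\right).
\end{equation}
The question arises whenever two Euclidean lengths are to be compared \cite{ggj}. It was posed, in an equivalent form, by J.~O'Rourke \cite{orourke}, and it is Problem 33 of The Open Problems Project \cite{topp}.

We work in a more general setting. Let $K_1,\dots,K_n\subset\C$ be number fields, and put
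\begin{equation}\label{N}
N:=\sum_{i=1}^{n}[K_i:\Q].
\end{equation}
The \emph{house} of an algebraic number is the largest modulus of its conjugates. Let $R\geq1$, and consider $s\geq1$ sums
\begin{equation}\label{thetas}
\theta_j=\sum_{i=1}^{n}\alpha_{ij},\qquad 1\leq j\leq s,
\end{equation}
where $\alpha_{ij}$ is an algebraic integer of $K_i$ with house at most $R$.

Two lower bounds for a single sum are known. The first is Liouville's inequality, which is obtained by taking a norm. For radicals, see the paper of C.~Burnikel, R.~Fleischer, K.~Mehlhorn, and S.~Schirra \cite{bfms}.

\begin{theorem}\label{liouville}
If $\theta_1\neq0$, then
\begin{equation*}
|\theta_1|\geq(nR)^{1-\prod_{i}[K_i:\Q]}.
\end{equation*}
In particular, the sum \eqref{sum} satisfies $|\theta|\geq(nH\sqrt A)^{1-2^n}$.
\end{theorem}

The second was deduced from Schmidt's subspace theorem by F.~Eisenbrand, M.~Haeberle, and N.~Singer \cite{ehs}.

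\begin{theorem}\label{subspace}
There is a number $\kappa>0$, depending only on $a_1,\dots,a_n$, such that the sum \eqref{sum} satisfies $|\theta|\geq\kappa\,(nH)^{-2n}$.
\end{theorem}

The bound in Theorem \ref{liouville} is doubly exponential in $n$. The number $\kappa$ in Theorem \ref{subspace} is ineffective, and so that theorem gives no information as $n$ grows.

Our primary results, Theorems \ref{first} and \ref{second}, are effective lower bounds for $\max_j|\theta_j|$ when $\theta_1,\dots,\theta_s$ are linearly independent over $\Q$. In Theorem \ref{first}, the exponent is polynomial in $N$ whenever $s$ is a fixed proportion of $N$. In Theorem \ref{second}, a bounded number of sums of square roots already gives an exponential saving over $2^n$.

Both theorems have consequences for a single sum. For arbitrary radicands, we prove \eqref{conj} for every sum whose last nonzero term has its index outside a set of fewer than $\e n$ indices. The exponent in \eqref{conj} is then $O(1/\e)$. In particular, all of the sums
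\begin{equation*}
\pm\sqrt1\pm\sqrt2\pm\cdots\pm\sqrt n
\end{equation*}
have absolute value at least $\exp(-n^{C(\e)})$, unless $n$ lies in a set of upper density at most $\e$. We do not show that the exceptional sets are empty, and so \eqref{conj} for \emph{every} sum remains open.

The examples that we treat are the square roots of the first $n$ integers, algebraic integers of bounded degree, roots of unity, square roots modulo a prime, and the square roots of the first $n$ primes.

\section{Facts About Heights and Tori}

For each prime $p$, fix an extension $|\cdot|_p$ of the $p$-adic absolute value to $\overline{\Q}\subset\C$, and let $|\cdot|_{\infty}$ be the ordinary absolute value. A product over $p\leq\infty$ runs over the primes and $\infty$. If $K/\Q$ is Galois with group $G$, the product formula for the norm of $\xi\in K^{\times}$ is
\begin{equation}\label{product}
\prod_{\sigma\in G}\ \prod_{p\leq\infty}|\sigma\xi|_p=1.
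\end{equation}
Throughout, $\langle x,y\rangle=\sum x_iy_i$.

A \emph{Pl\"ucker vector} of an $r$-dimensional subspace of $\C^m$ is the vector of $r\times r$ minors of a matrix whose rows form a basis. For the zero subspace it is the number $1$. It is unique up to a scalar factor. Cramer's rule gives our first lemma.

\begin{lemma}\label{cramer}
Let $(p_J)$ be a Pl\"ucker vector of a subspace $V$. Then $V$ and its annihilator $V^{\perp}$ have bases all of whose entries are among the numbers $0$ and $\pm p_J$.
\end{lemma}

Let $E$ be a subspace of $\Q^N$. Its \emph{height} $\HH(E)$ is the Euclidean length of its primitive integral Pl\"ucker vector, or equivalently, the covolume of the lattice $E\cap\Z^N$. Thus, $\HH(E)\geq1$, $\HH(0)=1$, and only finitely many subspaces have height below a given bound.

\begin{lemma}\label{submod} \cite[Chapter I, Lemma 8A]{schmidt}, \cite{sv} For any subspaces $E$ and $E'$ of $\Q^N$,
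\begin{equation*}
\HH(E+E')\,\HH(E\cap E')\leq\HH(E)\,\HH(E').
\end{equation*}
\end{lemma}

The connected algebraic subgroups, or subtori, of $(\C^{\times})^N$ are the groups
\begin{equation*}
\T_E:=\left\{y:\ y^x=1\text{ for all }x\in E\cap\Z^N\right\},\qquad y^x:=y_1^{x_1}\cdots y_N^{x_N}.
\end{equation*}
The character group of $\T_E$ is $\Z^N/(E\cap\Z^N)$, and its Lie algebra is the annihilator of $E$ in $\C^N$. We write $\deg\T_E$ for the degree of its closure in $\mathbb{P}^N$.

Let $\pi_E$ be the orthogonal projection of $\mathbb{R}^N$ onto the orthogonal complement of $E$, and let $\Sigma$ be the convex hull of $0$ and the $N$ coordinate vectors. The lattice $\pi_E\Z^N$ has covolume $1/\HH(E)$. The formula for the degree of a toric variety \cite[Chapter 6, Theorem 2.3]{gkz} therefore reads
\begin{equation}\label{degree}
\deg\T_E=m!\,\HH(E)\vol_m(\pi_E\Sigma),\qquad m=N-\dim E.
\end{equation}

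\begin{lemma}\label{ratio}
If $E_0\subset E$ and $k=\dim E-\dim E_0$, then
\begin{equation*}
\frac{\deg\T_{E_0}}{\deg\T_E}\leq(\sqrt2\,N)^k\,\frac{\HH(E_0)}{\HH(E)}.
\end{equation*}
\end{lemma}

\begin{proof}
The projection $\pi_E$ maps $\pi_{E_0}\Sigma$ onto $\pi_E\Sigma$. Each fibre lies in a $k$-dimensional affine space and has diameter at most $\sqrt2$, and so it has $k$-dimensional volume at most $(\sqrt2)^k$. By Fubini's theorem,
\begin{equation*}
\vol_{m+k}(\pi_{E_0}\Sigma)\leq(\sqrt2)^k\vol_m(\pi_E\Sigma).
\end{equation*}
Since $(m+k)!/m!\leq N^k$, the lemma follows from \eqref{degree}.
\end{proof}

Our main tool is the multiplicity estimate of P.~Philippon. We need it only for a torus and at one point. Translations of a subtorus are given by linear maps of $\mathbb{P}^N$, and so the embedding constant in Philippon's theorem is $1$. See also \cite[Chapter 8]{wald}.

\begin{lemma}\label{philippon} \cite[Th\'eor\`eme 2.1]{phil}
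Let $\T$ be a subtorus of $(\C^{\times})^N$ of dimension $m\geq1$, let $\W$ be a nonzero subspace of $\Lie\T$, and let $D$ and $T$ be positive integers. Let $P\in\C[y_1,\dots,y_N]$ have total degree at most $D$. Suppose that $P$ does not vanish identically on $\T$, and that the function $w\mapsto P(\exp w)$ on $\W$ vanishes at $0$ to order at least $mT+1$. Then there is a subtorus $\T'\subsetneq\T$ such that
\begin{equation*}
\binom{T+\ell}{\ell}\deg\T'\leq D^{\,m-\dim\T'}\deg\T,\qquad \ell=\dim\W-\dim(\W\cap\Lie\T').
\end{equation*}
\end{lemma}

Lastly, we need a finite set that is nearly invariant under short translations. The proof is the usual construction of F{\o}lner sets in a group of polynomial growth.

\begin{lemma}\label{folner}
Let $E$ be a subspace of $\Q^N$. There are nonempty sets $X'\subset X\subset\{0,1,\dots,2N^2\}^N$ with the following properties.
\begin{enumerate}
\item[(i)] The points of $X$ are pairwise incongruent modulo $E$.
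\item[(ii)] $|X'|\geq\frac12|X|$.
\item[(iii)] If $x\in X'$ and $u\in\{0,1\}^N$, then $x+u$ is congruent modulo $E$ to a point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_S$ be the number of classes modulo $E$ that meet $\{0,1,\dots,S\}^N$, so that $M_0=1$. If $M_{S+1}>2M_S$ for each $S$ with $0\leq S<2N^2$, then
\begin{equation*}
M_{2N^2}>(4^N)^N\geq(2N^2+1)^N,
\end{equation*}
which is impossible. Hence, $M_{S+1}\leq2M_S$ for some $S<2N^2$. Choose a set $X'$ of representatives in $\{0,\dots,S\}^N$ for the $M_S$ classes. Enlarge it to a set $X$ of representatives in $\{0,\dots,S+1\}^N$ for the $M_{S+1}$ classes.
\end{proof}

\section{The First Primary Theorem}

\begin{theorem}\label{first}
Let $N$ be defined by \eqref{N}, and put $Y:=3N^4$. Suppose that the numbers $\theta_1,\dots,\theta_s$ in \eqref{thetas} are linearly independent over $\Q$. Then,
\begin{equation}\label{firstineq}
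\prod_{p\leq\infty}\min\left\{1,\max_{1\leq j\leq s}|\theta_j|_p\right\}\geq(YR)^{-18\,Y^{1+N/s}}.
\end{equation}
In particular, $\max_j|\theta_j|$ is at least the right-hand side of \eqref{firstineq}.
\end{theorem}

The norm of $\theta_1$ has only one factor that is known to be small. We replace it by a determinant for which \emph{every} conjugate is small. The degree of the underlying field then cancels in \eqref{product}.

\begin{proof}
Since the $\theta_j$ lie in $K_1+\cdots+K_n$, we have $s\leq N$. Let $K\subset\C$ be a Galois number field containing each $K_i$, and let $G$ be its Galois group. Index the coordinates of $\Q^N$ by the $N$ pairs $(i,\tau)$, where $\tau$ is an embedding of $K_i$ in $K$. Define a $\Q$-linear map $\gamma:\Q^N\to K^s$ on the coordinate vectors by
\begin{equation*}
\gamma(e_{i,\tau}):=(\tau\alpha_{i1},\dots,\tau\alpha_{is}).
\end{equation*}
The group $G$ permutes the coordinate vectors by $\sigma e_{i,\tau}=e_{i,\sigma\tau}$. If $u:=\sum_{i}e_{i,\mathrm{id}}$, then
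\begin{equation}\label{equiv}
\gamma(\sigma x)=\sigma\gamma(x)\qquad\text{and}\qquad\gamma(u)=\boldsymbol\theta:=(\theta_1,\dots,\theta_s).
\end{equation}
We shall use the parameters
\begin{equation}\label{params}
D:=2N^3,\qquad Z:=2Y^{N/s},\qquad T:=\lceil sZ\rceil,\qquad d:=NT,\qquad \rho:=(YR)^{3N^2}.
\end{equation}
Note that
\begin{equation}\label{params2}
\sqrt2\,ND\leq Y\qquad\text{and}\qquad d\leq3N^2Y^{N/s}.
\end{equation}

First, we locate the subspace that would obstruct the multiplicity estimate. For a subspace $E$ of $\Q^N$, let $r(E)$ be the dimension of the $K$-span of $\gamma(E)$, and put
\begin{equation*}
\Phi(E):=\dim E\cdot\log Y-\log\HH(E)-r(E)\log Z.
\end{equation*}
We have $\Phi(0)=0$. If $\Phi(E)\geq0$, then $\HH(E)\leq Y^N$, and so $\Phi$ attains a maximum. Clearly,
\begin{equation*}
r(E+E')+r(E\cap E')\leq r(E)+r(E').
\end{equation*}
Together with Lemma \ref{submod}, this gives
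\begin{equation*}
\Phi(E+E')+\Phi(E\cap E')\geq\Phi(E)+\Phi(E').
\end{equation*}
Thus, a sum of two maximizing subspaces is again maximizing, and there is a unique largest maximizing subspace $E_0$. A permutation of coordinates preserves heights, and $r(\sigma E)=r(E)$ by \eqref{equiv}. Hence, $\Phi(\sigma E)=\Phi(E)$, and by uniqueness, $\sigma E_0=E_0$ for each $\sigma\in G$.

Put $r:=r(E_0)$. From $\Phi(E_0)\geq0$ and $Z^s>Y^N$, we find that
\begin{equation}\label{E0}
\HH(E_0)\leq Y^N\qquad\text{and}\qquad r<s.
\end{equation}
If $E\supsetneq E_0$, then $\Phi(E)<\Phi(E_0)$, that is,
\begin{equation}\label{stable}
Y^{\dim E-\dim E_0}\,\frac{\HH(E_0)}{\HH(E)}<Z^{\,r(E)-r}.
\end{equation}

Second, we divide out by $E_0$. Let $F\subset K^s$ be the $K$-span of $\gamma(E_0)$. It is stable under $G$, and so it has a primitive integral Pl\"ucker vector $\mathbf p$, which we now estimate. By Lemma \ref{cramer} and \eqref{E0}, $E_0$ has a basis of integral vectors with entries at most $Y^N$ in absolute value. The images of $r$ of these vectors form a basis of $F$. The entries of this basis are algebraic integers with house at most $NY^NR$. Its $r\times r$ minors therefore have house at most $(N^2Y^NR)^r$, and they form a vector $\beta\mathbf p$ with $\beta\neq0$. Since $\mathbf p$ is primitive, $\beta$ is an integral linear combination of the minors. Hence, $\beta$ is an algebraic integer, and one of its conjugates has modulus at least $1$. It follows that the entries of $\mathbf p$ are at most $(N^2Y^NR)^r$ in absolute value.

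By Lemma \ref{cramer} again, there is an $(s-r)\times s$ integral matrix $\Lambda$ whose kernel in $K^s$ is $F$, and in each row of which the sum of the absolute values is at most
\begin{equation}\label{Lambda}
s\,(N^2Y^NR)^r\leq(Y^{N+1}R)^N\leq(YR)^{2N^2}.
\end{equation}
Define $\eta(x):=\Lambda\gamma(x)\in K^{s-r}$. Then $\eta$ vanishes on $E_0$, and $\eta(\sigma x)=\sigma\eta(x)$. Because $\Lambda$ is a nonzero rational matrix and the $\theta_j$ are linearly independent over $\Q$,
\begin{equation}\label{nonzero}
\eta(u)=\Lambda\boldsymbol\theta\neq0.
\end{equation}

Let $X'\subset X$ be the sets given by Lemma \ref{folner} for the subspace $E_0$, and put $M:=|X|$. Then
\begin{equation}\label{M}
M\leq(2N^2+1)^N\leq\rho.
\end{equation}
If $x\in X$, the entries of $\gamma(x)$ have house at most $2N^3R\leq YR$. Hence, by \eqref{Lambda},
\begin{equation}\label{house}
\text{the entries of $\eta(x)$, $x\in X$, are algebraic integers with house at most $\rho$.}
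\end{equation}

Third, we show that the matrix
\begin{equation}\label{matrix}
\bigl(\eta(x)^{\nu}\bigr)_{x\in X,\ |\nu|\leq d}
\end{equation}
has rank $M$. Here, $\nu$ runs over the $(s-r)$-tuples of nonnegative integers whose sum $|\nu|$ is at most $d$. Suppose not. Then there are complex numbers $b_x$, not all $0$, such that
\begin{equation}\label{relation}
\sum_{x\in X}b_x\,\eta(x)^{\nu}=0,\qquad|\nu|\leq d.
\end{equation}
Put $P(y):=\sum_{x\in X}b_xy^x$. Its total degree is at most $D$. By Lemma \ref{folner}(i), the monomials $y^x$ restrict to distinct characters of $\T_{E_0}$. Hence, $P$ does not vanish identically on $\T_{E_0}$.

For $z\in\C^{s-r}$, let $w(z)\in\C^N$ be the vector for which
\begin{equation*}
\langle x,w(z)\rangle=\langle\eta(x),z\rangle,\qquad x\in\Q^N,
\end{equation*}
and let $\W$ be the image of the linear map $w$. Since $\eta$ vanishes on $E_0$, we have $\W\subset\Lie\T_{E_0}$, and $\W\neq0$ by \eqref{nonzero}. Moreover,
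\begin{equation*}
P(\exp w(z))=\sum_{x\in X}b_x\,e^{\langle\eta(x),z\rangle},
\end{equation*}
and by \eqref{relation} this function vanishes at $z=0$ to order at least $NT+1$. Apply Lemma \ref{philippon} with $\T=\T_{E_0}$. We obtain a subtorus $\T'=\T_E$, where $E\supsetneq E_0$. Now $w(z)\in\Lie\T_E$ if and only if $z$ annihilates $\eta(E)$. Thus, $\ell$ is the dimension of the span of $\eta(E)$, which is $r(E)-r$. With $k=\dim E-\dim E_0$, we deduce from Lemma \ref{philippon}, Lemma \ref{ratio}, \eqref{params2}, and \eqref{stable}, in this order, that
\begin{equation}\label{contra}
\binom{T+\ell}{\ell}\leq D^k\,\frac{\deg\T_{E_0}}{\deg\T_E}\leq(\sqrt2\,ND)^k\,\frac{\HH(E_0)}{\HH(E)}\leq Y^k\,\frac{\HH(E_0)}{\HH(E)}<Z^{\ell}.
\end{equation}
This is false if $\ell=0$. If $1\leq\ell\leq s$, then $\binom{T+\ell}{\ell}\geq(T/\ell)^{\ell}\geq Z^{\ell}$, and \eqref{contra} is false again. Hence, \eqref{matrix} has rank $M$. We fix a nonzero $M\times M$ minor $\Delta\in K$ of \eqref{matrix}.

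Fourth, we estimate every conjugate of $\Delta$. Put
\begin{equation*}
\delta_p:=\min\left\{1,\max_j|\theta_j|_p\right\},\qquad p\leq\infty.
\end{equation*}
Fix $\sigma\in G$, and let $v:=\sigma^{-1}u\in\{0,1\}^N$. Then $\sigma\eta(v)=\Lambda\boldsymbol\theta$, and so $v\notin E_0$ by \eqref{nonzero}. For $x\in X'$, let $x^+$ be the point of $X$ that is congruent to $x+v$ modulo $E_0$. The map $x\mapsto x^+$ is injective, and
\begin{equation}\label{close}
\sigma\eta(x^+)-\sigma\eta(x)=\Lambda\boldsymbol\theta,\qquad x\in X'.
\end{equation}

The entries of the determinant $\sigma\Delta$ are the numbers $(\sigma\eta(x))^{\nu}$. For all $x\in X'$ simultaneously, subtract the original row $x$ from the row $x^+$. This operation does not change the determinant. Indeed, order the rows by a linear functional that vanishes on $E_0$ and equals $1$ at $v$. The operation is then multiplication by a triangular matrix with unit diagonal. At least $M/2$ rows now have entries of the form
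\begin{equation}\label{entries}
(\sigma\eta(x^+))^{\nu}-(\sigma\eta(x))^{\nu}.
\end{equation}

Let $p$ be a prime. All of the entries are algebraic integers, and by \eqref{close}, those in \eqref{entries} have $p$-adic absolute value at most $\delta_p$. Hence,
\begin{equation}\label{finite}
|\sigma\Delta|_p\leq\delta_p^{M/2}.
\end{equation}

Next, let $p=\infty$. By \eqref{house}, the original entries have modulus at most $\rho^d$. If $\delta_{\infty}<1$, then by \eqref{Lambda} the entries of $\Lambda\boldsymbol\theta$ have modulus at most $\rho\delta_{\infty}$. In this case, \eqref{house} and \eqref{close} show that the numbers \eqref{entries} have modulus at most $d\rho^{d}\delta_{\infty}$. If $\delta_\infty=1$, we use the original rows. In either case, by \eqref{M} and the inequality $d\leq\rho^d$,
\begin{equation}\label{infinite}
|\sigma\Delta|_{\infty}\leq M!\,(d\rho^d)^M\delta_{\infty}^{M/2}\leq\rho^{3dM}\delta_{\infty}^{M/2}.
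\end{equation}

Finally, put \eqref{finite} and \eqref{infinite} into \eqref{product} with $\xi=\Delta$, and take the root of order $|G|M/2$. We find that
\begin{equation*}
\prod_{p\leq\infty}\delta_p\geq\rho^{-6d}.
\end{equation*}
By \eqref{params} and \eqref{params2},
\begin{equation*}
6d\log\rho\leq54N^4Y^{N/s}\log(YR)=18\,Y^{1+N/s}\log(YR),
\end{equation*}
and \eqref{firstineq} follows.
\end{proof}

\section{The Special Case of Square Roots}

We now take $K_i=\Q(\sqrt{a_i})$ in Theorem \ref{first}.

\begin{theorem}\label{squares}
Let $a_1,\dots,a_n\leq A$ be distinct squarefree positive integers. Let $(c_{ji})$ be an $s\times n$ integral matrix of rank $s\geq1$ with $|c_{ji}|\leq H$, and put
\begin{equation}\label{forms}
\theta_j=\sum_{i=1}^{n}c_{ji}\sqrt{a_i},\qquad1\leq j\leq s.
\end{equation}
Then,
\begin{equation*}
\max_j|\theta_j|\geq\prod_{p\leq\infty}\min\left\{1,\max_j|\theta_j|_p\right\}\geq(2AH)^{-(3n)^{15n/s}}.
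\end{equation*}
\end{theorem}

\begin{proof}
By Besicovitch's theorem, the $\theta_j$ are linearly independent over $\Q$. We have $N\leq2n$ and $Y\leq48n^4$, and we may take $R=H\sqrt A$. Since $n\leq A$, it follows that $YR\leq(2AH)^6$. Also, $1+N/s\leq3n/s$. The exponent of $2AH$ that results from \eqref{firstineq} is therefore at most
\begin{equation*}
108\,(48n^4)^{3n/s}\leq(108\cdot48^3\,n^{12})^{n/s}\leq(3n)^{15n/s}.\qedhere
\end{equation*}
\end{proof}

We next pass to a single sum. The \emph{leading index} of \eqref{sum} is the largest $i$ for which $c_i\neq0$.

\begin{theorem}\label{leading}
Let $a_1,\dots,a_n\leq A$ be distinct squarefree positive integers, listed in any order. Let $H\geq1$ and $0<\e\leq1$. There is a set $\mathcal E$ of fewer than $\e n$ indices such that
\begin{equation}\label{single}
\left|\sum_{i=1}^{n}c_i\sqrt{a_i}\right|\geq(2AH)^{-(3n)^{15/\e}}
\end{equation}
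for every nonzero integral vector $(c_i)$, with $|c_i|\leq H$, whose leading index is not in $\mathcal E$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the set of leading indices of the nonzero vectors with $|c_i|\leq H$ that violate \eqref{single}. Vectors with distinct leading indices are linearly independent. If $|\mathcal E|\geq\e n$, we obtain a contradiction to Theorem \ref{squares} with $s=\lceil\e n\rceil$.
\end{proof}

\begin{corollary}\label{delete}
Under the hypotheses of Theorem \ref{leading}, the following statements hold.
\begin{enumerate}
\item[(i)] After fewer than $\e n$ of the radicands are deleted, every nonzero sum formed from the others, with $|c_i|\leq H$, satisfies \eqref{single}.
\item[(ii)] Fewer than $2^{\e n}$ of the $2^n$ sums $\pm\sqrt{a_1}\pm\cdots\pm\sqrt{a_n}$ violate \eqref{single} with $H=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), delete the radicands with indices in $\mathcal E$. For (ii), Theorem \ref{squares} shows that the offending sign vectors span a space of dimension $t<\e n$. A vector in this space is determined by a suitable set of $t$ coordinates, and so the space contains at most $2^t$ sign vectors.
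\end{proof}

\begin{remark}
The exponent of $H$ in Theorem \ref{squares} cannot be smaller than $n-s$. Indeed, let $m=n-s+1\geq2$, and let $H$ be an integer. By the box principle, any $m$ of the radicands support a nonzero sum with $|c_i|\leq H$ and modulus at most $m\sqrt A\,H^{1-m}$. Discard one radicand that occurs in this sum, and repeat. We obtain $s$ linearly independent sums. Thus, when $s$ is a fixed proportion of $n$ less than $1$, the best exponent lies between two powers of $n$.
\end{remark}

We pause to compare these results with earlier work. Theorems \ref{first}, \ref{squares}, and \ref{leading} appear to be new. If $s-1$ radicals are eliminated from \eqref{forms} and Theorem \ref{liouville} is then applied, the resulting exponent is of order $s2^{n-s}$. For $s=1$, Theorem \ref{first} is weaker than Theorem \ref{liouville}. M.~Aymone, S.~Figueredo, S.~Iyer, and C.~T\'afula \cite{afit} have recently refined the classical explicit bound for one sum by a probabilistic argument. Q.~Cheng, X.~Meng, C.~Sun, and J.~Chen \cite{cmsc} computed much better bounds for particular $n$ by lattice reduction. N.~Kayal and C.~Saha \cite{ks} proved the analogue of \eqref{conj} for square roots of polynomials, and deduced it for a special class of integers. For linear forms in logarithms, a gain from having several small forms was found by J.~H.~Loxton \cite{loxton}.

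Several parts of the proof of Theorem \ref{first} are adapted from transcendence theory. Interpolation determinants were introduced by M.~Laurent \cite{laurent}. The use of an extremal subgroup in conjunction with Lemma \ref{philippon} goes back to Philippon and M.~Waldschmidt \cite{pw}. The subspace $E_0$ is constructed in the manner of the Harder--Narasimhan filtration of a lattice \cite{stuhler}. The uniqueness of such filtrations is also used for Galois descent by G.~Faltings and G.~W\"ustholz \cite{fw}.

\section{Example: $\pm\sqrt1\pm\sqrt2\pm\cdots\pm\sqrt n$}

Define
\begin{equation*}
g(n):=\min\left|\pm\sqrt1\pm\sqrt2\pm\cdots\pm\sqrt n\right|,
\end{equation*}
where the minimum is taken over all $2^n$ choices of signs. These sums lie in a field of degree $2^{\pi(n)}$, where $\pi(n)$ is the number of primes not exceeding $n$. The classical bound \cite[Section 1.1]{cmsc} is accordingly
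\begin{equation}\label{old}
g(n)\geq\exp\left(-O\bigl(2^{\pi(n)}\log n\bigr)\right).
\end{equation}

\begin{theorem}\label{integers}
For $C\geq17$, the set of integers $n$ for which $g(n)<\exp(-n^C)$ has upper density $O(C^{-1/2})$, where the implied constant is absolute. Consequently, if $\omega(n)$ is any function tending to $\infty$, then
\begin{equation}\label{almost}
g(n)\geq\exp\bigl(-n^{\omega(n)}\bigr)
\end{equation}
for all $n$ outside a set of density $0$.
\end{theorem}

\begin{proof}
Put $\e=17/C$, and let $x$ be a large integer. Apply Theorem \ref{leading} to the squarefree integers not exceeding $x$, in increasing order, with $A=H=x$. Call a squarefree integer \emph{exceptional} if its index is in $\mathcal E$. There are fewer than $\e x$ exceptional integers. For large $x$, the right-hand side of \eqref{single} is at least
\begin{equation}\label{xbound}
(2x^2)^{-(3x)^{15/\e}}\geq\exp\bigl(-x^{16/\e}\bigr).
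\end{equation}

Let $x^{16/17}<n\leq x$, and let $q(n)$ be the largest squarefree integer not exceeding $n$. In a sum $\pm\sqrt1\pm\cdots\pm\sqrt n$, replace each $\sqrt{k^2a}$, with $a$ squarefree, by $k\sqrt a$, and collect terms. The resulting coefficients have absolute value at most $\sum_{k\leq\sqrt x}k\leq x$. By Bertrand's postulate, $q(n)>n/2$. Hence, the coefficient of $\sqrt{q(n)}$ is $\pm1$, and this is the leading term. If $q(n)$ is not exceptional, it follows from \eqref{xbound} that
\begin{equation*}
g(n)\geq\exp\bigl(-x^{16/\e}\bigr)\geq\exp\bigl(-n^{17/\e}\bigr)=\exp(-n^C).
\end{equation*}

It remains to count the integers $n\leq x$ for which $q(n)$ is exceptional. Let $q^+$ denote the squarefree integer that follows the squarefree integer $q$. By a theorem of P.~Erd\H{o}s \cite{erdos},
\begin{equation*}
\sum_{q\leq x}(q^+-q)^2=O(x).
\end{equation*}
By the Cauchy--Schwarz inequality, the number of such $n$ is at most
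\begin{equation*}
\sum_{q\text{ exceptional}}(q^+-q)\leq(\e x)^{1/2}\Bigl(\sum_{q\leq x}(q^+-q)^2\Bigr)^{1/2}=O(\e^{1/2}x).
\end{equation*}
This proves the first assertion. For each fixed $C$, we have $\omega(n)\geq C$ for all large $n$, and so the second assertion follows from the first.
\end{proof}

We know of no earlier singly exponential lower bound for $g(n)$, even on an infinite sequence of integers $n$.

\section{Example: Algebraic Integers of Bounded Degree}

The fields in Theorem \ref{first} need not be normal or linearly disjoint, and their discriminants do not enter the bound. Let $\alpha_1,\dots,\alpha_n$ be any algebraic integers that are linearly independent over $\Q$, have degree at most $m$, and have house at most $A$. Take $K_i=\Q(\alpha_i)$ and $R=AH$, so that $N\leq mn$. We argue as in the proof of Theorem \ref{leading}, and conclude that
\begin{equation}\label{bounded}
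\left|\sum_{i=1}^{n}c_i\alpha_i\right|\geq\bigl(3m^4n^4AH\bigr)^{-18\,(3m^4n^4)^{1+m/\e}}
\end{equation}
for all nonzero integral vectors with $|c_i|\leq H$ whose leading index lies outside a set of fewer than $\e n$ indices. For fixed $m$ and $\e$, the exponent in \eqref{bounded} is a polynomial in $n$, whereas the exponent in Theorem \ref{liouville} can be $m^n-1$. For instance, \eqref{bounded} applies with $m=3$ to the real cube roots of distinct cubefree positive integers.

\section{Example: Roots of Unity}

Let $Q$ be a positive integer, and consider the sums
\begin{equation}\label{unity}
\sum_{\zeta}c(\zeta)\,\zeta,\qquad c(\zeta)\in\Z,\quad|c(\zeta)|\leq H,
\end{equation}
where $\zeta$ runs over all roots of unity of order at most $Q$. They lie in a field of degree $e^{(1+o(1))Q}$, and this degree governs Liouville's inequality. For $1\leq q\leq Q$, take $K_q=\Q(e^{2\pi i/q})$, and group the terms of \eqref{unity} according to their orders. Then $N\leq Q^2$, and we may take $R=QH$. Thus, $Y\leq3Q^8$ and $YR\leq(2QH)^9$. Since
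\begin{equation*}
162\,(3Q^8)^{2Q^2/s}\leq(2Q)^{16Q^2/s},\qquad1\leq s\leq Q^2,
\end{equation*}
Theorem \ref{first} shows that any $s$ sums $\theta_1,\dots,\theta_s$ of the form \eqref{unity} that are linearly independent over $\Q$ satisfy
\begin{equation*}
\max_j|\theta_j|\geq(2QH)^{-(2Q)^{16Q^2/s}}.
\end{equation*}
In particular, the sums \eqref{unity} of modulus less than $(2QH)^{-(2Q)^{16/\e}}$ span a space of dimension less than $\e Q^2$. The space spanned by all of the sums has dimension of order $Q^2$. For the related problem of sums with a fixed number of terms, see G.~Myerson's article \cite{myerson}.

\section{Example: Square Roots Modulo a Prime}

The finite primes in Theorem \ref{squares} give a bound for the characteristics in which square roots satisfy many short relations.

\begin{corollary}\label{modp}
Let $a_i$ and $c_{ji}$ be as in Theorem \ref{squares}. Let $p$ be an odd prime, and let $b_1,\dots,b_n\in\overline{\mathbb F}_p$ satisfy $b_i^2=a_i$. If
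\begin{equation*}
\sum_{i=1}^{n}c_{ji}b_i=0,\qquad1\leq j\leq s,
\end{equation*}
then $p\leq(2AH)^{2(3n)^{15n/s}}$.
\end{corollary}

\begin{proof}
The absolute value $|\cdot|_p$ determines a prime ideal $\mathfrak p$ of $\Q(\sqrt{a_1},\dots,\sqrt{a_n})$. Embed its residue field in $\overline{\mathbb F}_p$. Then $\sqrt{a_i}$ reduces to $\pm b_i$. After changing the signs of some columns of $(c_{ji})$, we may assume that every number \eqref{forms} lies in $\mathfrak p$. Since $p$ is odd, its inertia group is cyclic, and so has order at most $2$. Hence, $|\theta_j|_p\leq p^{-1/2}$ for each $j$, and the corollary follows from Theorem \ref{squares}.
\end{proof}

\section{The Second Primary Theorem}

Theorem \ref{squares} improves on the exponent $2^n$ only when $s$ is larger than a multiple of $\log n$. We now remove this restriction when the radicands generate a field of degree $2^n$. To do so, we multiply the given sums by monomials, as in Macaulay's method of elimination.

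\begin{theorem}\label{second}
Let $a_1,\dots,a_n\leq A$ be squarefree positive integers, no nonempty subset of which has a square product. Let $(c_{ji})$ be an $s\times n$ integral matrix of rank $s\geq1$ with $|c_{ji}|\leq H$. Then the sums \eqref{forms} satisfy
\begin{equation}\label{secondineq}
\max_j|\theta_j|\geq(2AH)^{-(9s)^{31\lceil n/s\rceil}}.
\end{equation}
\end{theorem}

\begin{proof}
Put $k:=\lceil n/s\rceil$. For $I\subset\{1,\dots,n\}$, write $\xi_I:=\prod_{i\in I}\sqrt{a_i}$. By hypothesis, the $\xi_I$ are integral multiples of the square roots of distinct squarefree integers, and so they are linearly independent over $\Q$. Let $V$ be the $\Q$-span of the $\xi_I$ with $|I|\leq k$. Its dimension is
\begin{equation}\label{L}
L:=\sum_{h=0}^{k}\binom nh\leq\left(\frac{en}{k}\right)^k\leq(es)^k.
\end{equation}
Let $U\subset V$ be the $\Q$-span of the products
\begin{equation}\label{products}
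\theta_j\xi_I,\qquad1\leq j\leq s,\quad|I|\leq k-1.
\end{equation}

First, we show that $\dim U\geq L/2$. After renumbering the radicands, we may assume that the span of the $\theta_j$ has a basis of the form
\begin{equation*}
\sqrt{a_j}-\sum_{i>s}b_{ji}\sqrt{a_i},\qquad1\leq j\leq s,\quad b_{ji}\in\Q.
\end{equation*}
If $|I|\leq k$ and $I$ contains an index $j\leq s$, then
\begin{equation*}
\xi_I\equiv\sum_{i>s}b_{ji}\sqrt{a_i}\,\xi_{I\setminus\{j\}}\pmod U.
\end{equation*}
Each term on the right-hand side is a rational multiple of some $\xi_J$, where $|J|\leq k$ and $J$ has fewer elements in $\{1,\dots,s\}$ than $I$ has. By induction, $V/U$ is spanned by the $\xi_J$ with $|J|\leq k$ and $J\subset\{s+1,\dots,n\}$. Thus,
\begin{equation}\label{codim}
\dim V/U\leq B_k,\qquad\text{where}\qquad B_t:=\sum_{h=0}^{t}\binom{n-s}{h}.
\end{equation}
Counting the sets $I$ that have at most one element in $\{1,\dots,s\}$, we see that $L\geq B_k+sB_{k-1}$. On the other hand, $n-s-k+1\leq n-k\leq(s-1)k$, and so
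\begin{equation*}
\binom{n-s}{k}\leq(s-1)\binom{n-s}{k-1}.
\end{equation*}
Hence, $B_k\leq sB_{k-1}$. It follows that $L\geq2B_k$, and by \eqref{codim}, $\dim U\geq L/2$.

Second, choose $s'\geq L/2$ linearly independent products \eqref{products}. They are linear forms in the square roots of $L$ distinct squarefree integers not exceeding $A^k$. Their coefficients are integers of absolute value at most $HA^k$. Apply Theorem \ref{squares} with $n$, $s$, $A$, and $H$ replaced by $L$, $s'$, $A^k$, and $HA^k$, respectively. Since $\xi_I\leq A^k$, we find that
\begin{equation*}
\max_j|\theta_j|\geq A^{-k}\bigl(2A^{2k}H\bigr)^{-(3L)^{30}}\geq(2AH)^{-3k(3L)^{30}}.
\end{equation*}
Lastly, by \eqref{L},
\begin{equation*}
3k(3L)^{30}\leq3^k(3es)^{30k}\leq(9s)^{31k},
\end{equation*}
and \eqref{secondineq} follows.
\end{proof}

For example, when $s=400$, the exponent in \eqref{secondineq} is $O(1.89^n)$. For each $c>1$, it is $O_c(c^n)$ for a suitable $s$ depending only on $c$.

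\section{Example: Square Roots of the Primes}

Let $p_n$ denote the $n$th prime, and define
\begin{equation*}
h(n):=\min\left|\pm\sqrt{p_1}\pm\sqrt{p_2}\pm\cdots\pm\sqrt{p_n}\right|.
\end{equation*}
Each of these sums has degree $2^n$, and Theorem \ref{liouville} gives $h(n)\geq\exp(-O(2^n\log n))$. The two primary theorems show that this bound is far from the truth for most $n$, and that it can be close to the truth only on a very sparse set.

\begin{theorem}\label{primes}
\begin{enumerate}
\item[(i)] For $C\geq17$, the set of integers $n$ for which $h(n)<\exp(-n^C)$ has upper density at most $17/C$.
\item[(ii)] For each $c>1$, the number of integers $n\leq x$ for which $h(n)<\exp(-c^n)$ is $O_c(\log x)$, as $x\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ be a large integer. We take the radicands to be $p_1,\dots,p_x$, with $A=x^2$ and $H=1$. A sum $\pm\sqrt{p_1}\pm\cdots\pm\sqrt{p_n}$ has leading index $n$.

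For (i), apply Theorem \ref{leading} with $\e=17/C$. By \eqref{xbound}, we have $h(n)\geq\exp(-n^C)$ for all but $\e x$ of the integers $n$ with $x^{16/17}<n\leq x$. Now let $x\to\infty$.

For (ii), fix $s$ so large that $(9s)^{31/s}<c^{1/3}$. For large $x$,
\begin{equation*}
(9s)^{31\lceil x/s\rceil}\log(2x^2)\leq(9s)^{31}c^{x/3}\log(2x^2)\leq c^{x/2}.
\end{equation*}
Sums with distinct leading indices are linearly independent. Hence, by Theorem \ref{second}, fewer than $s$ of the integers $n$ with $x/2<n\leq x$ satisfy $h(n)<\exp(-c^{x/2})$. Since $c^n>c^{x/2}$ in this range, we obtain (ii) by summing over $x=2^m$.
\end{proof}

Both parts of Theorem \ref{primes} appear to be new.

\begin{thebibliography}{99}

\bibitem{afit}
M.~Aymone, S.~Figueredo, S.~Iyer, and C.~T\'afula, \emph{Quantitative linear independence for square roots}, arXiv:2609.14161.

\bibitem{bes}
A.~S.~Besicovitch, \emph{On the linear independence of fractional powers of integers}, J.~London Math.~Soc. \textbf{15} (1940), 3--6.

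\bibitem{bfms}
C.~Burnikel, R.~Fleischer, K.~Mehlhorn, and S.~Schirra, \emph{A strong and easily computable separation bound for arithmetic expressions involving radicals}, Algorithmica \textbf{27} (2000), 87--99.

\bibitem{cmsc}
Q.~Cheng, X.~Meng, C.~Sun, and J.~Chen, \emph{Bounding the sum of square roots via lattice reduction}, Math.~Comp. \textbf{79} (2010), 1109--1122; arXiv:0905.4487.

\bibitem{topp}
E.~D.~Demaine, J.~S.~B.~Mitchell, and J.~O'Rourke, eds., \emph{The Open Problems Project}, Problem 33: Sum of square roots.

\bibitem{ehs}
F.~Eisenbrand, M.~Haeberle, and N.~Singer, \emph{An improved bound on sums of square roots via the subspace theorem}, arXiv:2312.02057.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{Some problems and results in elementary number theory}, Publ.~Math.~Debrecen \textbf{2} (1951), 103--109.

\bibitem{fw}
G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent.~Math. \textbf{116} (1994), 109--138.

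\bibitem{ggj}
M.~R.~Garey, R.~L.~Graham, and D.~S.~Johnson, \emph{Some NP-complete geometric problems}, in: Proceedings of the Eighth Annual ACM Symposium on Theory of Computing, 1976, 10--22.

\bibitem{gkz}
I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{ks}
N.~Kayal and C.~Saha, \emph{On the sum of square roots of polynomials and related problems}, ACM Trans.~Comput.~Theory \textbf{4} (2012), Article 9.

\bibitem{laurent}
M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{loxton}
J.~H.~Loxton, \emph{Some problems involving powers of integers}, Acta Arith. \textbf{46} (1986), 113--123.

\bibitem{myerson}
G.~Myerson, \emph{How small can a sum of roots of unity be?}, Amer.~Math.~Monthly \textbf{93} (1986), 457--459.

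\bibitem{orourke}
J.~O'Rourke, \emph{Advanced problem 6369}, Amer.~Math.~Monthly \textbf{88} (1981), 769.

\bibitem{phil}
P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull.~Soc.~Math.~France \textbf{114} (1986), 355--383; Errata et addenda, \textbf{115} (1987), 397--398.

\bibitem{pw}
P.~Philippon and M.~Waldschmidt, \emph{Formes lin\'eaires de logarithmes sur les groupes alg\'ebriques commutatifs}, Illinois J.~Math. \textbf{32} (1988), 281--314.

\bibitem{schmidt}
W.~M.~Schmidt, \emph{Diophantine Approximations and Diophantine Equations}, Lecture Notes in Math. 1467, Springer, Berlin, 1991.

\bibitem{sv}
T.~Struppeck and J.~D.~Vaaler, \emph{Inequalities for heights of algebraic subspaces and the Thue--Siegel principle}, in: Analytic Number Theory (Allerton Park, 1989), Birkh\"auser, Boston, 1990, 493--528.

\bibitem{stuhler}
U.~Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch.~Math. \textbf{27} (1976), 604--610.

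\bibitem{wald}
M.~Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
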